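\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\W{\mathcal{E}}

\begin{document}
\title{A Harris--Kesten criterion for fixation\\ of the zero-temperature Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zero-temperature Glauber dynamics on $\Z^2$ is conjectured to fixate at plus whenever the initial spins are independent with plus density $p>1/2$. We reduce this conjecture to a sharp-threshold statement, which we do not prove. More precisely, we show that fixation occurs as soon as minus crossings of squares at time $t$ have probability at most $e^{-A\sqrt{\log t}}$, for an absolute constant $A$. We deduce that the conjecture can fail only if the clocks single out one initial spin whose influence on such a crossing is $t^{-o(1)}$. The proof combines a Russo--Seymour--Welsh estimate with a local bound on entropy production.
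\end{abstract}

\section{Introduction}
In the zero-temperature Ising model every site of $\Z^2$ adopts, at rate one, the majority spin of its neighbors, with ties broken by a fair coin. Suppose that the initial spins are independent and equal $+1$ with probability $p$. For $p=1/2$ every site flips infinitely often~\cite{NNS}. Fontes, Schonmann and Sidoravicius~\cite{FSS} proved that for $p$ close to $1$ every site is eventually plus. A conjecture usually attributed to Liggett asserts that this holds for all $p>1/2$, see~\cite{FSS,Morris}. Morris~\cite{Morris} showed that the threshold on $\Z^d$ tends to $1/2$ as $d\to\infty$. Gheissari and Sly~\cite{GS} recently treated low positive temperatures in the plane, again for strong bias, and they record that the zero-temperature conjecture is still open.

The conjecture resembles the Harris--Kesten theorem. Crossing probabilities are balanced at $p=1/2$, and one expects a sharp-threshold argument as in~\cite{BR,Russo} to make minus crossings unlikely for $p>1/2$. There are two obstacles. The first is to get from unlikely crossings to fixation. The spins at time $t$ are only known to decouple at distances of order $t$, while domains are expected to have size $\sqrt t$, so the usual block arguments do not apply. The second is that the clocks are random as well, and their law does not depend on $p$.

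In this paper we remove the first obstacle and show that the second amounts to a bound on influences. \emph{We do not prove this bound, so the conjecture itself remains open.} Our main result, Theorem~\ref{thmA}, states that a subpolynomial bound on minus crossings already implies fixation. It holds at every density and uses no independence between different regions. Together with self-duality it shows that the conjecture, with a mild rate of fixation, is equivalent to the absence of influential initial spins (Corollary~\ref{corC}).

Here is an outline of the argument. If minus crossings of squares are unlikely, then an RSW argument shows that all minus clusters in a box slightly larger than $\sqrt t$ are slightly smaller than $\sqrt t$. An isolated cluster of diameter $\ell$ disappears in time of order $\ell^2$, see~\cite{CMST,LST,Spohn}. Our clusters are not isolated, and we have no control over how they merge and split. Hence we do not follow them at all. We show instead that a law which charges small contours must dissipate free energy at a definite rate, whatever the surroundings are. Since free energy enters a box only diffusively, the box is soon entirely plus, and it stays so up to time $2t$.

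Section~\ref{defSec} contains the definitions and the precise results. The RSW estimate is proved in Section~\ref{rswSec} by adapting Tassion's method~\cite{Tassion}. In Section~\ref{disSec} we bound the dissipation, using entropies of nested boxes in the manner of Holley and Stroock~\cite{HS} and Fritz~\cite{Fritz}. The results are derived in Section~\ref{fixSec}. The proof of a Hardy-type inequality for contours is deferred to Section~\ref{hardySec}.

\section{Notation and basic definitions}\label{defSec}
Norms and diameters refer to the $\ell^\infty$-norm $|\cdot|$ unless stated otherwise, and $\Lambda_r=\Z^2\cap[-r,r]^2$. The letter $C$ denotes absolute constants which may change from line to line. For a configuration $\sigma$ we write $\sigma^x$ for the result of flipping the spin at $x$. An edge \emph{disagrees} if its endpoints have different spins. A site is \emph{tied} if exactly two of its edges disagree and \emph{unstable} if at least three do. Tied sites flip at rate $1/2$, unstable sites flip at rate $1$, and other sites do not flip. Flipping a tied site leaves it tied.

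We use the following construction, which underlies the median process of~\cite{DS}. Every site has a Poisson clock of rate one. When it rings, the site discards a uniformly chosen neighbor and takes the majority spin of the other three. Denote by $\G$ the collection of all rings and discarded neighbors. Given $\G$, each spin $\sigma_t(x)$ is an increasing and odd function of finitely many initial spins. We write $\P_p$ for the law with initial plus density $p$ and $\P_p^\G$ for its conditional version given $\G$. Under $\P_p$ the law of $\sigma_t$ has the symmetries of $\Z^2$, and increasing events are positively correlated~\cite{Harris}, \cite[Section II.2]{Liggett}.

A \emph{minus cluster} is a nearest-neighbor connected component of minus sites. Let $X_n(t)$ be the event that at time $t$ the box $\Lambda_n$ is crossed both horizontally and vertically by nearest-neighbor minus paths. In particular, $X_0(t)=\{\sigma_t(0)=-1\}$. Put
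\begin{align*}
\pi_p(t)&=\max_{0\le n\le\sqrt t}\P_p(X_n(t)),\\
\rho_p(t)&=\P_p\big(\sigma_s(x)=-1\text{ for some }x\in\Lambda_{\sqrt t}\text{ and some }s\ge t\big),\\
I_p(t)&=\max_{0\le n\le\sqrt t}\E\Big[\max_{y\in\Z^2}\P^\G_p\big(\sigma_0(y)\text{ is pivotal for }X_n(t)\big)\Big].
\end{align*}
If $\rho_p(t)\to0$, then almost surely every site is eventually plus, and we say that the dynamics \emph{fixates at plus}. A function of $t$ \emph{decays rapidly} if it is $O(e^{-A\sqrt{\log t}})$ for every $A>0$. Every negative power of $t$ has this property.

\begin{theorem}\label{thmA}
For all $p\in(0,1)$ and $t\ge C$,
\begin{equation}\label{mainEq}
\P_p\big(\sigma_s(x)=-1\text{ for some }x\in\Lambda_{\sqrt t},\ s\in[t,2t]\big)\le e^{C\sqrt{\log t}}\sup_{t/\log t\le s\le t}\pi_p(s)^{1/32}+\frac1t.
\end{equation}
Consequently, there is an absolute constant $A$ such that the dynamics fixates at plus whenever $\pi_p(t)\le e^{-A\sqrt{\log t}}$ for all large $t$. If $\pi_p$ decays rapidly, then so does $\rho_p$.
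\end{theorem}

\begin{theorem}\label{thmB}
Let $1/2\le p_0<p<1$, and suppose that the dynamics with density $p$ does not fixate at plus. Then there is $A'<\infty$ such that for arbitrarily large $t$,
$$\frac1{p-p_0}\int_{p_0}^pI_q(t)\,dq\ge e^{-A'\sqrt{\log t}}.$$
\end{theorem}

\begin{corollary}\label{corC}
For every $p_0\in[1/2,1)$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\rho_p$ decays rapidly for all $p\in(p_0,1)$.
\item[(ii)] $\pi_p$ decays rapidly for all $p\in(p_0,1)$.
\item[(iii)] $\sup_{q\in[p,p']}I_q$ decays rapidly whenever $p_0<p<p'<1$.
\end{enumerate}
\end{corollary}

For $p_0=1/2$, statement (i) is Liggett's conjecture with a rate.

\section{An RSW estimate close to probability one}\label{rswSec}
\subsection{Statement of the result}
Throughout this section $\P$ is a law on $\{\pm1\}^{\Z^2}$ that has the symmetries of $\Z^2$ and under which increasing events are positively correlated. Color black the closed unit squares centered at plus sites. A rectangle with integer corners has a black horizontal crossing if and only if it has no vertical nearest-neighbor minus crossing. For an integer $r\ge1$, let $f(r)$ be the probability that no black circuit in $[-2r,2r]^2\setminus(-r,r)^2$ surrounds the origin.

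\begin{proposition}\label{rsw}
Let $N\ge C$ and $\varepsilon\in(0,1)$. Suppose that for every integer $0\le n\le N$ the square $[-n,n]^2$ has a black horizontal crossing with probability at least $1-\varepsilon$. Then there is an integer $r\in[Ne^{-3\sqrt{\log N}},N]$ with
$$f(r)\le e^{C\sqrt{\log N}}\varepsilon^{1/16}.$$
\end{proposition}

Related results for probabilities close to one appear in~\cite{KST,MRV}. We give a proof because we need the explicit dependence on $\varepsilon$.

\subsection{Proof of Proposition~\ref{rsw}}
We repeatedly use the square-root trick: if a union of $k$ increasing events fails with probability at most $\theta$, then one of them fails with probability at most $\theta^{1/k}$.

Put $\delta=\varepsilon^{1/4}$. For integers $1\le s\le N$ and $0\le a\le b\le s$, let $H_s(a,b)$ be the event that a black path in $[-s,s]^2$ joins the left side to $\{s\}\times[a,b]$. Such a path can be extended to end at an integer height. By reflection symmetry, $H_s(0,s)$ fails with probability at most $\delta^2$. Let $\alpha_s$ be the least integer $a\ge0$ with $\P(H_s(0,a)^c)\le\delta$. Then also
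$$\P(H_s(\alpha_s,s)^c)\le\delta.$$
This is clear if $\alpha_s=0$. Otherwise it follows from positive correlation, because $H_s(0,s)$ is the union of $H_s(0,\alpha_s-1)$ and $H_s(\alpha_s,s)$.

Intersect the four reflected versions of $H_s(\alpha_s,s)$ with a vertical crossing of $[-s,s]^2$. We see that, with probability at least $1-5\delta$,
\begin{equation}\label{Xevent}
\text{a connected black subset of $[-s,s]^2$ meets all four segments }\{\pm s\}\times\pm[\alpha_s,s].
\end{equation}

\begin{claim}\label{cl1}
If $\max\{1,\alpha_s\}\le r\le s/2$, then $f(8s)\le C(\delta+f(r))$.
\end{claim}
\begin{proof}
With probability at least $1-2\delta$, the segment $\{0\}\times[0,\alpha_s]$ is joined to the left side of $[-2s,0]\times[-s,s]$ and to the right side of $[0,2s]\times[-s,s]$ by black paths in these squares. A circuit as in the definition of $f(r)$ meets both paths. Hence $[-2s,2s]\times[-s,s]$ is crossed horizontally with probability at least $1-2\delta-f(r)$. A bounded number of translates and rotations of this event produce the circuit in the definition of $f(8s)$.
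\end{proof}

\begin{claim}\label{cl2}
If $2s\le N$, $\alpha_s\ge1$ and $\alpha_{2s}\le8\alpha_s$, then $f(8s)\le C\delta^{1/4}$.
\end{claim}
\begin{proof}
Cover $[0,\alpha_{2s}]$ by four subintervals with integer endpoints and length at most $2\alpha_s$. For one of them, say $[a,b]$, the event $H_{2s}(a,b)$ fails with probability at most $\delta^{1/4}$. Put $h=\lfloor(a+b)/2\rfloor\in[0,2s]$ and translate this event by $(-s,-h)$. It then provides a black path in $[-3s,s]\times[-2s-h,2s-h]$ from the left side to $\{s\}\times[-\alpha_s,\alpha_s]$.

The set in~\eqref{Xevent} contains a path from $\{s\}\times[\alpha_s,s]$ to $\{s\}\times[-s,-\alpha_s]$. Both paths stay in the half-plane $(-\infty,s]\times\mathbb R$, so they meet. The same holds for the mirror image of the translated event in the vertical axis. Thus $[-3s,3s]\times[-2s-h,3s-h]$ is crossed horizontally with probability at least $1-2\delta^{1/4}-5\delta$. This rectangle has width $6s$ and height $5s$, so we conclude as in Claim~\ref{cl1}.
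\end{proof}

Put $m=\lceil\sqrt{\log N}\rceil$. Let $r\ge1$ be an integer with $2^{2m+3}r\le N$, and consider the scales $s=2^jr$ for $m\le j\le2m$. If $\alpha_s\le r$ for one of them, then Claim~\ref{cl1} applies. Otherwise Claim~\ref{cl2} applies to one of them with $j<2m$, since else we would have $\alpha_{2^{2m}r}>8^mr>2^{2m}r$. In either case there is an integer $r'\in[2^mr,2^{2m+3}r]$ with
$$f(r')\le C(\delta^{1/4}+f(r)).$$
The hypothesis for $n=0$ gives $f(1)\le24\varepsilon$. Start from $r=1$ and iterate as long as $2^{2m+3}r\le N$. This takes at most $2\sqrt{\log N}$ steps and ends at a scale in $[2^{-2m-3}N,N]$. The proposition follows.\qed

\section{Dissipation by small contours}\label{disSec}
\subsection{Statement of the result}
Orient the dual of every disagreeing edge so that the minus site lies on its left. Link these dual edges into curves, turning left at every dual vertex of degree four. The resulting curves are the \emph{contours}, and $|\gamma|$ denotes the length of a closed contour $\gamma$. The sites on the left of a contour all belong to one minus cluster.

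Fix $L>0$ and put $q=e^{-1/L}$. For an edge $e$, let $|e|$ be the larger of the norms of its endpoints. Define the weighted energy
$$\W(\sigma)=\sum_{e\text{ disagrees}}q^{|e|}.$$
Let $\W_\ell(\sigma)$ be the same sum restricted to edges whose dual lies on a closed contour of diameter at most $\ell$.

\begin{proposition}\label{dis}
Let $L\ge C$, $1\le\ell\le L$ and $T\le L^2/(40\log L)$. For every deterministic initial configuration $\sigma$,
\begin{align}
\sup_{s\le T}\E\,\W(\sigma_s)&\le C\big(\W(\sigma)+L^{-14}\big),\label{dis1}\\
\int_0^T\E\,\W_\ell(\sigma_s)\,ds&\le C\ell^2\log L\,\big(\W(\sigma)+L^{-14}\big).\label{dis2}
\end{align}
\end{proposition}

The geometric input is a static inequality. For a probability measure $\mu$ on $\{\pm1\}^{\Lambda_n}$ and $x\in\Lambda_{n-1}$, put
$$D_x(\mu)=\sum_{\eta:\,x\text{ tied}}\Big(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^x)}\Big)^2,\qquad a_x(\mu)=\mu(x\text{ is unstable}).$$
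Let $\mathcal C$ be the random family of closed contours that have diameter at most $\ell$ and are contained in $[-n+2,n-2]^2$.

\begin{lemma}\label{hardy}
For all $n\ge1$, $\ell\ge1$ and every probability measure $\mu$ on $\{\pm1\}^{\Lambda_n}$,
$$\E_\mu\sum_{\gamma\in\mathcal C}|\gamma|\le C\ell^2\sum_{x\in\Lambda_{n-1}}\big(D_x(\mu)+a_x(\mu)\big).$$
\end{lemma}

The lemma is proved in Section~\ref{hardySec}.

\subsection{Proof of Proposition~\ref{dis}}
Start the dynamics from $\sigma$ or $-\sigma$ with probability $1/2$ each. This does not change $\E\,\W(\sigma_s)$, and it decreases $\E\,\W_\ell(\sigma_s)$ by at most a factor $2$. Let $\mu_n$ be the law at time $s$ of the spins in $\Lambda_n$, and let $H_n$ be the number of disagreeing edges inside $\Lambda_n$. Put $\beta=40\log L$ and define the free energy
$$F_n(s)=\sum_\eta\mu_n(\eta)\big(\beta H_n(\eta)+\log(2\mu_n(\eta))\big).$$
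Then $F_n(0)=\beta H_n(\sigma)$. If $\Lambda_n$ has $e_n$ edges, then $\sum_\eta e^{-\beta H_n(\eta)/2}\le2(1+e^{-\beta/2})^{e_n}$. Hence Jensen's inequality gives
\begin{equation}\label{Flow}
F_n\ge\tfrac\beta2\,\E H_n-e_ne^{-\beta/2}.
\end{equation}

The support of $\mu_n$ is the same for all $s>0$. Indeed, a pattern has positive probability exactly when some finite sequence of updates produces it. Thus $F_n$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$. Let $c_x$ be the flip rate at $x$ and $J_x(\eta)=\E[c_x(\sigma_s);\,\sigma_s|_{\Lambda_n}=\eta]$. Then
\begin{equation}\label{Fder}
F_n'=\sum_{x\in\Lambda_n}\sum_\eta J_x(\eta)\Big(\beta\big(H_n(\eta^x)-H_n(\eta)\big)+\log\frac{\mu_n(\eta^x)}{\mu_n(\eta)}\Big),
\end{equation}
where terms with $J_x(\eta)=0$ are omitted. Write $a_x$ and $b_x$ for the probabilities that $x$ is unstable and tied, and put $D_{x,n}=D_x(\mu_n)$ for $n>|x|$. By the Cauchy--Schwarz inequality, $D_{x,n}$ is non-decreasing in $n$. We split $J_x=J_x^{\rm u}+J_x^{\rm t}$ according to whether $x$ is unstable or tied, and we bound the contribution of $x$ to~\eqref{Fder}.

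\paragraph{Unstable sites.} Since $J^{\rm u}_x\le\mu_n$ and $J^{\rm u}_x$ has total mass $a_x$, Jensen's inequality yields
$$\sum_\eta J^{\rm u}_x(\eta)\log\frac{\mu_n(\eta^x)}{\mu_n(\eta)}\le a_x\log\frac1{a_x}\le\beta a_x+e^{-\beta}.$$
If $|x|<n$, the flip lowers $H_n$ by at least $2$, so the contribution of $J_x^{\rm u}$ is at most $-\beta a_x+e^{-\beta}$. If $|x|=n$, the flip raises $H_n$ by at most $4$, so the contribution is at most $5\beta a_x+e^{-\beta}$.

\paragraph{Tied sites with $|x|<n$.} Here $H_n$ does not change. Pair $\eta$ with $\eta^x$ and use the inequality $(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$. This shows that the contribution of $J^{\rm t}_x$ is at most $-D_{x,n}$.

\paragraph{Tied sites with $|x|=n$.} Label each pair $\{\eta,\eta^x\}$ so that $r=\mu_n(\eta^x)/\mu_n(\eta)\ge1$. With $j=J_x^{\rm t}(\eta)-J_x^{\rm t}(\eta^x)$, the pair contributes at most $4\beta|j|+j\log r$. If $r\le e^\beta$, then $j\log r\le\beta|j|$. If $r>e^\beta$, then
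$$j\log r\le\mu_n(\eta)\log r\le\beta e^{-\beta}\mu_n(\eta^x).$$
Moreover, summing over configurations $\xi$ on $\Lambda_{n+1}$,
$$\sum_{\text{pairs}}|j|\le\frac14\sum_{\xi:\,x\text{ tied}}|\mu_{n+1}(\xi)-\mu_{n+1}(\xi^x)|\le\frac12\sqrt{D_{x,n+1}b_x}.$$
So the contribution of $J^{\rm t}_x$ is at most $3\beta\sqrt{D_{x,n+1}b_x}+\beta e^{-\beta}$.

\paragraph{Averaging over $n$.} Put $w_n=(1-q)q^n$, so that $\sum_{n\ge m}w_n=q^m$ and $\sum_nw_nH_n=\W$. Define
$$F=\sum_{n\ge0}w_nF_n+L^{-17},\qquad G=\sum_{n\ge1}w_n\sum_{x\in\Lambda_{n-1}}(D_{x,n}+a_x).$$
For large $L$, inequality~\eqref{Flow} gives $F\ge\frac\beta2\,\E\,\W(\sigma_s)$. Fix $x$ and put $m=|x|$. Since $w_m\le2q^{m+1}/L$,
$$w_m\Big(5\beta a_x+3\beta\sqrt{D_{x,m+1}b_x}\Big)\le\frac{q^{m+1}}2\big(D_{x,m+1}+\beta a_x\big)+\frac{18\beta^2}{L^2}q^{m+1}b_x.$$
The first term on the right is at most half of $\sum_{n>m}w_n(D_{x,n}+\beta a_x)$, which is what $x$ dissipates as an interior site. A tied site has two disagreeing edges, so $\sum_xq^{|x|+1}b_x\le\E\,\W(\sigma_s)\le2F/\beta$. The terms involving $e^{-\beta}$ add up to at most $L^{-17}$.

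Now integrate~\eqref{Fder} in time and sum over $n$, which is justified by $|F_n|\le C\beta(n+1)^2$. We obtain
$$F(s)+\frac12\int_0^sG\le\beta\,\W(\sigma)+(1+s)L^{-17}+\frac{36\beta}{L^2}\int_0^sF.$$
Since $T\le L^2/\beta$, Gronwall's inequality shows that
$$\sup_{s\le T}F(s)+\int_0^TG\le C\beta\big(\W(\sigma)+L^{-14}\big).$$
This proves~\eqref{dis1}.

For~\eqref{dis2}, apply Lemma~\ref{hardy} to $\mu_n$, multiply by $w_n$ and sum over $n$. An edge $e$ on a contour of diameter at most $\ell$ is counted for all $n\ge|e|+\ell+3$. These $n$ have total weight at least $q^{|e|}/C$, because $\ell\le L$. Hence $\E\,\W_\ell(\sigma_s)\le C\ell^2G(s)$, and~\eqref{dis2} follows.\qed

\section{Fixation}\label{fixSec}
\subsection{Proof of Theorem~\ref{thmA}}
Let $t$ be large, and denote by $\pi$ the supremum of $\pi_p(s)$ over $s\in[t/\log t,t]$. Put
$$\lambda=e^{\sqrt{\log t}},\qquad N=\lfloor\sqrt t/\lambda\rfloor,\qquad\ell=5N,\qquad L=\lambda\sqrt t,\qquad R=\lambda^2\sqrt t.$$
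Call a configuration \emph{good} if every minus cluster meeting $\Lambda_R$ has diameter at most $4N$.

Fix $s\in[t/\log t,t]$, so that $N\le\sqrt s$. For $n\le N$, positive correlation and symmetry show that $\Lambda_n$ has a vertical minus crossing at time $s$ with probability at most $\sqrt\pi$. So Proposition~\ref{rsw} yields $r\in[N\lambda^{-3},N]$ with $f(r)\le\lambda^C\pi^{1/32}$. If the corresponding black circuit is present around every point of $r\Z^2\cap\Lambda_{R+r}$, then the configuration is good. Therefore
\begin{equation}\label{goodEq}
\P_p(\sigma_s\text{ is not good})\le\lambda^C\pi^{1/32}.
\end{equation}
In a good configuration every disagreeing edge with $|e|\le R$ lies on a closed contour of diameter at most $\ell$. Since $R/L=\lambda$, such a configuration satisfies
\begin{equation}\label{goodE}
\W\le\W_\ell+t^{-7}.
\end{equation}

Put $k=\lceil4\sqrt{\log t}\rceil$ and $u=t/(k+1)$. Let $\tau_0=u$ and $\tau_j=\tau_{j-1}+U_j$ for $1\le j\le k$, where the $U_j$ are uniform on $[0,u]$ and independent of each other and of the dynamics. All these times lie in $[t/\log t,t]$. Let $B_j$ be the event that $\sigma_{\tau_1},\dots,\sigma_{\tau_j}$ are good, and put $v_j=\E[\W(\sigma_{\tau_j});B_j]$. Then $v_0\le CL^2\le t^{3/2}$. By the Markov property, \eqref{dis2} and~\eqref{goodE},
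$$v_j\le\frac{C\ell^2\log L}{u}\big(v_{j-1}+L^{-14}\big)+t^{-7}\le\frac{v_{j-1}}\lambda+2t^{-7}.$$
As $\lambda^k\ge t^4$, we conclude that $v_k\le2t^{-5/2}$.

If $\W(\sigma_{\tau_k})<1/e$, then $\Lambda_L$ is monochromatic at time $\tau_k$. On $B_k$ its color must be plus, because $L>4N$. Hence the probability that $B_k$ occurs and $\Lambda_L$ is not entirely plus at time $\tau_k$ is at most $Ct^{-5/2}$.

Next, the total flip rate of the sites in $\Lambda_{\sqrt t}$ is at most $C\W$. Since $2t\le L^2/(40\log L)$, we can apply~\eqref{dis1} from time $\tau_k$. It shows that the probability that $B_k$ occurs and some site of $\Lambda_{\sqrt t}$ flips during $[\tau_k,\tau_k+2t]$ is at most $Ct^{-3/2}$. This time interval contains $[t,2t]$. Finally, \eqref{goodEq} gives $\P_p(B_k^c)\le k\lambda^C\pi^{1/32}$, and~\eqref{mainEq} follows.

The remaining assertions follow by summing~\eqref{mainEq} over the times $2^jt$, $j\ge0$. Indeed, for $a\ge2$ we have $\sum_{j\ge0}e^{-a\sqrt{\log(2^jt)}}\le Ce^{-(a-1)\sqrt{\log t}}$.\qed

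\subsection{The sharp-threshold step}
We use the following result of Talagrand~\cite[Corollary 1.2]{Tal}. For every $p\in(1/2,1)$ there is $c=c(p)\in(0,1)$ with this property. Let $X$ be a decreasing event depending on finitely many independent spins with plus density $q\in[1/2,p]$. Let $P(q)$ be its probability, and let $m(q)$ be the largest probability that a given spin is pivotal for $X$. Then
\begin{equation}\label{talEq}
-P'(q)\ge c\,P(q)(1-P(q))\log(1/m(q)).
\end{equation}

\begin{lemma}\label{sharp}
For $1/2\le p_0<p<1$ and all $t\ge0$,
$$\pi_p(t)\le\Big(\frac1{p-p_0}\int_{p_0}^pI_q(t)\,dq\Big)^{c(p)(p-p_0)}.$$
\end{lemma}
\begin{proof}
Fix $n\le\sqrt t$ and condition on $\G$. Then $X_n(t)$ is a non-trivial decreasing event in finitely many initial spins. Reversing all initial spins maps it to the event that $\Lambda_n$ has plus crossings in both directions. By planarity the two events are disjoint. Hence $P(q)=\P_q^\G(X_n(t))$ satisfies $P(p_0)\le P(1/2)\le1/2$.

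Put $\Delta=p-p_0$. Integrating~\eqref{talEq} and using the concavity of the logarithm, we obtain
$$P(p)\le\frac{P(p)}{1-P(p)}\le\exp\Big(c\int_{p_0}^p\log m(q)\,dq\Big)\le\Big(\frac1\Delta\int_{p_0}^pm(q)\,dq\Big)^{c\Delta}.$$
Now take expectations over $\G$ and apply Jensen's inequality, noting that $c\Delta\le1$ and $\E\,m(q)\le I_q(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $A$ be the constant from Theorem~\ref{thmA}. If there is no fixation at plus, then $\pi_p(t)>e^{-A\sqrt{\log t}}$ for arbitrarily large $t$. By Lemma~\ref{sharp} we can take $A'=A/(c(p)(p-p_0))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Lemma~\ref{sharp}, applied with $(p_0+p)/2$ in place of $p_0$, shows that (iii) implies (ii). By Theorem~\ref{thmA}, (ii) implies (i). Finally, if $\sigma_0(y)$ is pivotal for $X_n(t)$ and equals $-1$, then $X_n(t)$ occurs. Therefore $I_q(t)\le\pi_q(t)/(1-q)\le\rho_p(t)/(1-p')$ for all $q\in[p,p']$, so (i) implies (iii).
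\end{proof}

\begin{remark}
Statement (iii) cannot follow from monotonicity, symmetry and positive correlation alone. The voter model has all of these properties, but there each $\sigma_t(x)$ equals one initial spin chosen by the clocks. By Theorem~\ref{thmB}, what remains of Liggett's conjecture is to exclude an approximate form of this behavior.
\end{remark}

\section{Proof of Lemma~\ref{hardy}}\label{hardySec}
Write $D=\sum_xD_x(\mu)$, $a=\sum_xa_x(\mu)$ and $Y=\E_\mu\sum_{\gamma\in\mathcal C}|\gamma|$. Every vertex of a contour is either \emph{straight} or a \emph{corner}. The \emph{site} of a corner is the site inside the turn. It is minus for a left turn and plus for a right turn, and it is tied or unstable. Call a corner \emph{regular} if its site $x$ is tied and, in the case of a left turn, the site diagonally adjacent to $x$ and opposite to the corner is minus.

Flipping the site of a regular corner exchanges the two steps of the contour that meet there. The result is again a contour, and the new corner is regular with the same site. To check this, suppose that $x$ is tied, that its northern and eastern neighbors are plus, and that its southern and western neighbors are minus. The south-eastern and north-western dual vertices of $x$ then have degree two for both values of the spin at $x$. If $x$ is minus, the contour turns left at the north-eastern vertex. If $x$ is plus, it turns right at the south-western vertex precisely when the south-western site is minus. This proves the assertion.

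The exchange preserves the length and the bounding box of the contour. So it defines an involution on pairs consisting of a configuration and a regular corner of a contour in $\mathcal C$. Note also that a tied site is the site of at most one corner.

Let $S$ and $M$ be the expected numbers of straight vertices and of irregular corners on contours in $\mathcal C$.

\begin{claim}\label{cl3}
$M\le28a+72\ell D$.
\end{claim}
\begin{proof}
Corners with an unstable site contribute at most $4a$. Consider any other irregular corner, on a contour $\gamma$. After a translation and a rotation, the sites $(0,0)$, $(0,-1)$, $(-1,0)$ are minus and the sites $(1,0)$, $(0,1)$, $(-1,-1)$ are plus. Let $j\ge1$ be minimal such that $(j,-1)$ is plus or $(j,0)$ is minus. For $1\le i<j$ the dual edge between $(i,-1)$ and $(i,0)$ belongs to $\gamma$, so $j\le\ell+1$. Define a list of sites as follows.
\begin{enumerate}
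\item[(a)] If $(j,-1)$ is plus, the list is $(0,0),(0,-1),(1,-1),\dots,(j-1,-1)$.
\item[(b)] Otherwise $j\ge2$ and $(j,0)$ is minus, and the list is $(1,0),\dots,(j-1,0)$.
\end{enumerate}
Flip these sites in order. When its turn comes, each site is tied or unstable, and the last one is unstable. Stop just before the first site that is unstable at its turn. This gives configurations $\eta_0,\dots,\eta_r$ and sites $x_0,\dots,x_r\in\Lambda_{n-1}$ with $r\le3\ell$. Here $\eta_0$ is the original configuration, $x_i$ is tied in $\eta_i$ and $\eta_{i+1}=\eta_i^{x_i}$ for $i<r$, and $x_r$ is unstable in $\eta_r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pathEq}
\mu(\eta_0)\le2\mu(\eta_r)+6\ell\sum_{i<r}\Big(\sqrt{\mu(\eta_i)}-\sqrt{\mu(\eta_{i+1})}\Big)^2.
\end{equation}

We assert that a pair $(\eta_i,x_i)$ arises from at most $12$ choices of the original configuration and corner. There are four rotations, and for each of them three possibilities. First, $x_i$ may be the site of the corner. Second, we may be in case (a) with $x_i$ in row $-1$. Then column $-1$ is located by starting above $x_i$ and moving left to the first minus site of $\eta_i$. Third, we may be in case (b). Then column $-1$ is located by starting below $x_i$ and moving left to the first plus site of $\eta_i$. In each case the corner is determined, and hence so are the sites flipped so far.

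Summing~\eqref{pathEq} therefore bounds the contribution of these corners by $24a+72\ell D$.
\end{proof}

\begin{claim}\label{cl4}
$Y\le4S+M+2D$.
\end{claim}
\begin{proof}
Straight vertices contribute $S$ to $Y$, and so do at most the corners followed by a straight vertex. Irregular corners contribute $M$. It remains to count regular corners followed by another corner.

The second corner must turn in the opposite direction, since otherwise the site $x$ of the first one would be unstable. Flipping $x$ therefore makes the second vertex straight. The original configuration and corner can be recovered from the new configuration and this straight vertex. Since
$$\mu(\eta)\le2\mu(\eta^x)+2\big(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^x)}\big)^2,$$
these corners contribute at most $2S+2D$.
\end{proof}

\begin{claim}\label{cl5}
$S\le3\ell\sqrt{DY}+3\ell M$.
\end{claim}
\begin{proof}
Let $\gamma\in\mathcal C$ have vertices $\gamma_i$, indexed cyclically, and let $z$ be the lower left corner of its bounding box. Put $\Delta_i=\gamma_{i+1}+\gamma_{i-1}-2\gamma_i$ and, with the Euclidean norm,
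$$\theta_i=\|\gamma_i+\Delta_i-z\|^2-\|\gamma_i-z\|^2=2(\gamma_i-z)\cdot\Delta_i+\|\Delta_i\|^2.$$
At straight vertices $\theta_i=0$. At corners $\|\Delta_i\|^2=2$ and $|\theta_i|\le6\ell$. Summation by parts gives $\sum_i(\gamma_i-z)\cdot\Delta_i=-|\gamma|$. Hence $-\frac12\sum_i\theta_i$ is the number of straight vertices of $\gamma$.

Irregular corners contribute at most $6\ell M$ in absolute value to $\E_\mu\sum_{\gamma}\sum_i\theta_i$. At a regular corner, the involution replaces $\gamma_i$ by $\gamma_i+\Delta_i$ and does not change $z$, so it reverses the sign of $\theta_i$. Summing over configurations $\eta$ and their regular corners, with sites $x$, we get
$$\Big|\sum\mu(\eta)\theta_i\Big|=\frac12\Big|\sum\big(\mu(\eta)-\mu(\eta^x)\big)\theta_i\Big|\le3\ell\sqrt D\,\Big(\sum\big(\sqrt{\mu(\eta)}+\sqrt{\mu(\eta^x)}\big)^2\Big)^{1/2}\le6\ell\sqrt{DY}.$$
Thus $2S\le6\ell\sqrt{DY}+6\ell M$.
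\end{proof}

Claims~\ref{cl4} and~\ref{cl5} give
$$Y\le12\ell\sqrt{DY}+13\ell M+2D\le Y/2+74\ell^2D+13\ell M.$$
Together with Claim~\ref{cl3} this yields $Y\le C\ell^2(D+a)$, which completes the proof of Lemma~\ref{hardy}.\qed

\end{document}
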